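\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\RR}{\mathfrak R}\newcommand{\TT}{\mathfrak T}\newcommand{\vv}{\mathfrak v}\newcommand{\pp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cS}{\mathcal S}
\newcommand{\qi}{\mathbf i}\newcommand{\qj}{\mathbf j}\newcommand{\qk}{\mathbf k}
\newcommand{\wh}{\widehat}
\newcommand{\saw}[1]{\left(\!\left(#1\right)\!\right)}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ang}{ang}\DeclareMathOperator{\hol}{hol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
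\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label={\rm(\arabic*)}}

\title{Arithmetic False Modular Forms Beyond False Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Kaszian, Milas, and Nazaroglu proved that false theta functions are false modular forms of higher depth, and asked how far this structure extends beyond them. We study the question for forms with holomorphic shadows of half-integral weight and Fourier coefficients in a number field. Up to depth two, every such form is a combination of false theta functions. In depth three this fails: we construct infinitely many forms of weight $\frac32$ with integer coefficients that are algebraically independent over all false theta functions and modular forms. Their coefficients are sums of arctangents over lattice points on spheres. Finally, we show that all examples of depth three arise from the same mechanism, namely closed flows of rational rotations whose holonomy cancels.
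\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Results}

A false theta function is a positive definite theta series whose terms carry the signs of one or more linear forms. Such series give the characters of logarithmic vertex algebras \cite{CM} and the $\hat Z$-invariants of plumbed $3$-manifolds \cite{BMM,GPPV}. The signs destroy modularity, but Bringmann and Nazaroglu \cite{BN} found that for one sign it can be restored by a second modular variable. Bringmann, Kaszian, Milas, and Nazaroglu treated two signs in \cite{BKMN1} and any number of signs in \cite{BKMN}. In the latter paper they defined false modular forms of higher depth, and raised the question of how much this notion contains besides false theta functions and $E_2$.

The interesting form of the question is arithmetic. In the simplest case, every cusp form $h=\sum a(n)q^n$ of weight $\frac32$ gives the false modular form
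\[
\sum_{n>0}\frac{a(n)}{\sqrt n}\,q^n=\text{const}\cdot\int_\tau^{\tau+i\infty}\frac{h(w)}{\sqrt{i(w-\tau)}}\,dw .
\]
By a theorem of Vign\'eras \cite{Vi}, infinitely many square roots occur here unless $h$ is a combination of unary theta functions, and in that case we get false theta functions. Characters and $\hat Z$-invariants have rational coefficients. It is thus natural to ask whether every false modular form with rational coefficients is built from false theta functions. In this paper we show that the answer is yes up to depth two and no in depth three, and we describe the new forms of depth three.

We first fix conventions. Let $q:=e^{2\pi i\tau}$. Modular forms are taken on congruence subgroups of $\Gamma(4)$, with automorphy factor $j(\gamma,\tau)^{2k}$, where $j$ is the factor of $\sum_{n\in\Z}q^{n^2}$. Let $\RR$ be the $\C$-algebra generated by $E_2$ and all weakly holomorphic modular forms of weight in $\frac12\Z$. The completions of \cite{BKMN} live on a double cover of $\mathbb H\times\mathbb H$, on which we use the coordinate $s$ given by
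\[
w=\tau+\frac{is^2}{2\pi},\qquad \gamma(\tau,s):=\Big(\gamma\tau,\frac{s}{j(\gamma,\tau)j(\gamma,w)}\Big).
\]
A completion of depth zero is a weakly holomorphic modular form in $\tau$. A completion of weight $k$ and depth at most $d$ is a function $\wh f(\tau,s)$, holomorphic for $s\ne0$ and even or odd in $s$, that transforms with the factor $j(\gamma,\tau)^{2k}$ and satisfies
\begin{equation}\label{eq:def}
\frac{\partial\wh f}{\partial w}=\sum_j\big(i(w-\tau)\big)^{k_j-2}h_j(w)\,\wh g_j .
\end{equation}
Here the $\wh g_j$ are completions of depth at most $d-1$, and the \emph{shadows} $h_j$ are modular forms of weight $k_j$. The corresponding \emph{false modular form} is $f:=\lim_{s\to+\infty}\wh f$. Throughout, we include the following two conditions in the definition. They hold for the forms of \cite[Theorem 1.1]{BKMN} and for the examples of \cite[Section 4.4]{BKMN}.
\begin{itemize}[leftmargin=*]
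\item Each $h_j$ is a holomorphic modular form with $k_j\in\frac12+\Z$, and it vanishes at $i\infty$ if $k_j>\frac12$.
\item The constant of integration, i.e., the constant term of $\wh f$ at $s=0$, lies in $\RR$. It is quasimodular in any case, so this is a growth condition at the cusps.
\end{itemize}

By a \emph{space} we mean an oriented positive definite quadratic space $V$ over $\Q$. Let $\cS(V)$ be the $\Qb$-span of all products of a rational polynomial on $V$ and the indicator function of a lattice coset. A \emph{false theta function} is a series
\begin{equation}\label{eq:false}
\sum_{v\in V}\Phi(v)\prod_{j=1}^r\sgn\langle m_j,v\rangle\,q^{|v|^2},
\end{equation}
with $\Phi\in\cS(V)$ and linearly independent $m_1,\dots,m_r\in V$. We write $\TT$ for the $\RR$-span of these series, for all $V$, $\Phi$, and $r\ge0$. It is an algebra. A Laurent series in some $q^{1/M}$ is called \emph{arithmetic} if its coefficients span a finite-dimensional $\Q$-vector space. The arithmetic series form a ring, which contains $\TT$ and all series with coefficients in a number field. Our first result is a converse to \cite[Theorem 1.1]{BKMN}.

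\begin{thm}\label{thm:two}
Every arithmetic false modular form of depth at most two lies in $\TT$.
\end{thm}

To state our main result, let $\ell\equiv1,9\pmod{40}$ be a prime and fix $\iota$ with $\iota^2\equiv-1\pmod\ell$. Suppose that $v=(x,y,z)\in\Z^3$ is non-zero modulo $\ell$ and that $\ell$ divides $|v|^2=x^2+y^2+z^2$. Then at least one of the Legendre symbols $\big(\frac{x\pm\iota y}{\ell}\big)$ is non-zero, and they agree if both are. We call this value $\epsilon_\ell(v)$, and put $\epsilon_\ell(v):=0$ for all other $v$. Define
\[
F_\ell(\tau):=\frac4\pi\sum_{v\equiv(1,2,1)\ (\mathrm{mod}\ 5)}\epsilon_\ell(v)\arctan\Big(\frac{xz}{y|v|}\Big)\,q^{|v|^2}.
\]

\begin{thm}\label{thm:new}\
\begin{enumerate}
\item Each $F_\ell$ is a false modular form of weight $\frac32$ and depth three.
\item Its Fourier coefficients are integers.
\item The functions $F_\ell$ are algebraically independent over $\TT$. In particular, no $F_\ell$ is a combination of false theta functions, or a quotient of two such combinations, whatever their ranks and polynomial insertions.
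\end{enumerate}
\end{thm}

For example, with $\iota=9$ we have $F_{41}=-2q^{41}-2q^{246}-2q^{451}+2q^{656}+\cdots$. The first coefficient is the identity $2\arctan\frac3{\sqrt{41}}+\arctan\frac{16}{3\sqrt{41}}=\frac\pi2$.

The arctangents in $F_\ell$ are the turning angles of closed trajectories on a sphere, which suggests a general construction. Let $\dim V=3$. For lines $L,L'\subset V$ and $v\notin L\cup L'$, let $\angle_v(L,L')\in\R/\pi\Z$ be the oriented angle about $v$ from the plane containing $v$ and $L$ to the plane containing $v$ and $L'$. A \emph{closed flow} consists of finitely many rotations $\rho_i\in\mathrm{SO}(V)$, with axes $L_i$, and functions $\Phi_i\in\cS(V)$ such that
\[
\sum_i\Psi_i=0,\qquad\text{where }\ \Psi_i:=\Phi_i\circ\rho_i^{-1}-\Phi_i .
\]
That is, if the arrow $v\to\rho_iv$ carries the weight $\Phi_i(v)$, then inflow equals outflow at every point. Choose a further line $L_0$, let $\saw{\cdot}$ be the sawtooth function familiar from Dedekind sums, and set
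\[
T:=\sum_{v,i}\Psi_i(v)\saw{\frac{\angle_v(L_0,L_i)}\pi}q^{|v|^2},\qquad
\hol_N(T):=\sum_{|v|^2=N}\sum_i\Psi_i(v)\otimes e^{2i\angle_v(L_0,L_i)} .
\]
Terms with an undefined angle are omitted, and the \emph{holonomy} $\hol_N(T)$ is taken in $\Qb\otimes_\Z\Qb^\times$. A \emph{turning series} is a finite sum of such series $T$, possibly on different spaces. It is \emph{balanced} if its total holonomy vanishes for all $N$ outside finitely many square classes.

\begin{thm}\label{thm:three}
A false modular form of depth at most three is arithmetic if and only if it is an $\RR$-linear combination of false theta functions and balanced turning series.
\end{thm}

\begin{rem}
Shadows of integral weight are excluded because they give classical Eichler integrals, whose coefficients can be rational for trivial reasons. We do not classify forms of depth four or more. Their coefficients involve volumes of spherical simplices of dimension at least three, and the transcendence theorems used below do not cover these.
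\end{rem}

Related questions for mock modular forms of depth one were studied by Bruinier and Ono \cite{BO} and by Duke and Li \cite{DL}, and a depth two construction from Eisenstein series is given in \cite{BN2}. Theta series of cones were linked to solid angles by Folsom, Kohnen, and Robins \cite{FKR}. The trajectories behind $F_\ell$ are those of Linnik's ergodic method \cite{EMV,Li}, and $\epsilon_\ell$ is a genus character of Gauss. Our use of the Tits building is modeled on the theory of scissors congruences \cite{Du}.

The rest of the paper has four sections. In Section \ref{sec:symbols}, we attach symbols to false modular forms and show that they can be recovered from $q$-expansions. In Section \ref{sec:new}, we prove Theorem \ref{thm:new}. In Section \ref{sec:flat}, we study the angles that occur in depth two. In Section \ref{sec:class}, we prove Theorems \ref{thm:two} and \ref{thm:three}.

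\section{Iterated Eichler Integrals and Their Symbols}\label{sec:symbols}

\subsection{Symbols of false theta functions}
A \emph{letter} is a function $\Q_{>0}\to\Qb$ of polynomial growth that is supported on some $\frac1M\Z$. A \emph{symbol} of length $r$ is an element of the $r$-th tensor power of the space of letters. We view it as a function of $\mathbf n=(n_1,\dots,n_r)$ and define
\[
\wh\omega(\mathbf n;s):=\int_{s>s_1>\dots>s_r>0}\prod_{i=1}^r2\sqrt{\frac{n_i}\pi}\,e^{-n_is_i^2}ds_i,\qquad
\wh J(S):=\sum_{\mathbf n}S(\mathbf n)\,\wh\omega(\mathbf n;s)\,q^{n_1+\dots+n_r}.
\]
We drop hats for the limits $s\to+\infty$. Both $\wh J$ and $J$ take the shuffle product $*$ to the ordinary product, and we extend them $\RR$-linearly. The number $\omega(\mathbf n)$ is $2^r$ times the Gaussian measure of a simplicial cone. If $x,y,z$ are the square roots of $n_1,n_2,n_3$ and $N=n_1+n_2+n_3$, then the formula for the area of a spherical triangle gives
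\begin{equation}\label{eq:omega}
\omega(n_1)=1,\qquad\omega(n_1,n_2)=\frac2\pi\arctan\frac yx,\qquad
\omega(n_1,n_2,n_3)=\frac2\pi\Big(\arctan\frac zy-\arctan\frac{xz}{y\sqrt N}\Big).
\end{equation}

Let $\dim V=r$, and let $e=(e_1,\dots,e_r)$ be an orthonormal frame of $V\otimes\R$ whose vectors span rational lines $L_1,\dots,L_r$. We extend $\Phi\in\cS(V)$ by zero to $V\otimes\R$ and define the symbol
\[
[e;\Phi](\mathbf n):=\sum_{\varepsilon\in\{\pm1\}^r}\varepsilon_1\cdots\varepsilon_r\,\Phi\Big(\sum_i\varepsilon_i\sqrt{n_i}\,e_i\Big).
\]
For positively oriented $e$ it depends only on the \emph{flag} $\cF=(L_1,\dots,L_r)$, and we write $[\cF;\Phi]$. Let $\Theta$ be the space of letters spanned by these symbols for $r=1$. Let $\Theta_0\subset\Theta$ be the subspace obtained from periodic $\Phi$. We let $\mathrm O(V)$ act on $\cS(V)$ by $\rho\Phi:=\det(\rho)\,\Phi\circ\rho^{-1}$. A flag is determined up to isometry by $r$ square classes and has stabilizer $\{\pm1\}^r$. Hence $\Theta^{\otimes r}$ is a sum of spaces of coinvariants,
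\begin{equation}\label{eq:coinv}
\Theta^{\otimes r}\cong\bigoplus_V\big(\Qb[\text{flags in }V]\otimes\cS(V)\big)_{\mathrm O(V)},
\end{equation}
where $V$ runs over the isometry classes of dimension $r$.

For a basis $m=(m_1,\dots,m_r)$ of $V$, let $[m;\Phi]$ be the sum of the $[e;\Phi]$ over the $r!$ frames obtained by applying the Gram--Schmidt process to the orderings of $m$. Let $\cA_r$ be the span of all $[m;\Phi]$, and let $\cA:=\bigoplus_{r\ge0}\cA_r$. Orthogonal sums show that $\cA$ is closed under $*$. Grouping the orderings by the set of their first $a$ members shows that $\cA_r\subset\cA_a\otimes\cA_{r-a}$. We have $\cA_1=\Theta$, and $\cA_2$ is spanned by the differences $[\cF;\Phi]-[\cF';\Phi]$. Thus
\begin{equation}\label{eq:A2}
\Theta^{\otimes2}/\cA_2\cong\bigoplus_{\dim W=2}\cS(W)_{\mathrm O(W)}.
\end{equation}
We put $\cK_2:=\cA_2$ and $\cK_3:=(\Theta\otimes\cA_2)\cap(\cA_2\otimes\Theta)$, so that $\cA_3\subset\cK_3$.

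\begin{prop}\label{prop:inj}
Let $\cB$ be the shuffle algebra generated by $\cA$ and all $\Theta_0^{\otimes r}$.
\begin{enumerate}
\item We have $\TT=J(\RR\otimes\cA)$.
\item For $S\in\Theta_0^{\otimes r}$, the function $\wh J(S)$ is a completion of weight $\frac r2$ and depth at most $r$.
\item The map $J$ is injective on $\RR\otimes\cB$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $\sgn_m$ for the product of signs in \eqref{eq:false}. Let $G_s(v):=(s/\sqrt\pi)^{\dim V}e^{-s^2|v|^2}$, and let $E_m:=\sgn_m\star\,G_1$ be the generalized error function, where $\star$ is convolution. In \cite[Lemma 2.7]{BKMN}, $E_m(sv)$ is expanded in iterated integrals along the Gram--Schmidt frames of the ordered subsets of $m$. The coefficients depend only on the underlying subset, and the full set has coefficient $1$. Since theta series with polynomial insertions lie in $\RR$, summing over $v$ gives
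\begin{equation}\label{eq:Sigma}
\sum_v\Phi(v)E_m(sv)q^{|v|^2}=\wh J(\Sigma),\qquad\Sigma\in\RR\otimes\cA .
\end{equation}
If $r=\dim V$, then $\Sigma$ is $[m;\Phi]$ plus shorter symbols. By \cite[Lemma 2.1]{BKMN}, $J(\Sigma)$ is \eqref{eq:false} plus false theta functions with fewer signs. Both inclusions follow by induction on $r$.

(2) For $\alpha\in\Theta_0$, the series $h:=\sum\alpha(n)\sqrt n\,q^n$ is a cusp form of weight $\frac32$, and $d\wh J(\alpha\otimes S)=\frac2{\sqrt\pi}\wh J(S)h(w)ds$. The form $h(w)ds$ transforms with the factor $j(\gamma,\tau)$, and the base point $s=0$ is preserved.

(3) For $\Phi=\phi P$ with $\phi$ periodic and $P$ a homogeneous polynomial, put
\[
\wh F:=\sum_v\phi(v)\big((P\sgn_m)\star G_s\big)(v)\,q^{|v|^2}.
\]
Completing the square in the generalized error function shows that these are the functions of \cite[Lemma 3.4]{BKMN}. So they are holomorphic for $s\neq0$ and modular. Let $\mathcal C$ be the algebra generated by them, the functions in (2), the weakly holomorphic modular forms, and $\wh E_2=E_2+12s^{-2}$.

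We first claim that, for fixed $\tau$, the elements of $\mathcal C$ extend continuously to real $w$. We have $\partial_sG_s=-\frac12s^{-3}\Delta G_s$. By Green's formula, $\Delta(P\sgn_m)$ is the sum of $(\Delta P)\sgn_m$ and of single and double layers on the walls $m_j^\perp$, whose densities are again polynomials times signs. Hence $\partial_s\wh F$ is a sum of terms $s^ah(w)\wh F'$. Here $\wh F'$ has smaller degree or dimension, and $h$ is $1$ or a unary theta function of weight $\frac12$ or $\frac32$. In each case $h(w)=O(\operatorname{Im}(w)^{-3/4})$ near $\R$, which is integrable. The claim follows by induction, and the same argument covers the functions in (2).

Next, suppose that $\wh f=\sum_k\wh f_k\in\mathcal C$, with $\wh f_k$ of weight $k$, has limit $f=0$. For $\gamma$ in a congruence subgroup, with bottom row $(c,d)$ and $c\ne0$, we get
\[
0=f(\gamma\tau)=\sum_kj(\gamma,\tau)^{2k}\wh f_k(\tau,s_\gamma),
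\]
where $s_\gamma$ is one of the two points above $w=-\frac dc$. Let $-\frac dc$ tend to a given real number, with $|c|\to\infty$. For the largest $k$, we find that $\wh f_k(\tau,s)\wh f_k(\tau,-s)$ vanishes for all real $w$. By the reflection principle $\wh f_k=0$. Descending in $k$ gives $\wh f=0$.

Finally, we read off symbols from completions. The functions $\wh\omega(\mathbf n;s)$ are linearly independent over the field generated by $s$ and the $e^{-ns^2}$. By the criterion of \cite{DDMS}, it suffices to check that no non-trivial combination of the $e^{-ns^2}$ with $n>0$ has a primitive in this field. This follows by expanding in powers of $e^{-s^2/M}$, since $b'-2nsb=1$ has no rational solution $b$.

Now every Fourier coefficient of an element of $\mathcal C$ is a combination of the $\wh\omega(\mathbf n;s)$ with coefficients in the ring $\C[s^{-1}]+\sum_{n>0}\C[s^{\pm1}]e^{-ns^2}$. Indeed, by Taylor's formula, $((P\sgn_m)\star G_s)(v)$ is $P(v)E_m(sv)$ plus negative powers of $s$ times derivatives of $E_m$ at $sv$, and these have the required shape by \cite[Lemmas 2.3 and 2.7]{BKMN}. We replace each coefficient by its limit as $s\to+\infty$. By the linear independence this is a well-defined ring homomorphism $\mathcal C\to\RR\otimes\cB$, which sends $\wh F$, $\wh J(S)$, $\wh E_2$ to $\Sigma$, $S$, $E_2$. It is surjective, and its composition with $J$ is $\wh f\mapsto f$. We have just seen that this composition is injective.
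\end{proof}

\subsection{Arbitrary shadows}
Let $h=\sum a(n)q^n$ be a shadow of weight $k$ with algebraic coefficients. Such forms span all shadows, and their coefficients lie in a number field and have bounded denominators \cite{SS}. We attach to $h$ the letter and the differential form
\[
\alpha(n):=\frac{\Gamma(k-1)}{\sqrt\pi}\,a(n)n^{1-k},\qquad\eta_\alpha:=\frac2{\sqrt\pi}h(w)s^{2k-3}ds .
\]
Let $\cH$ be the span of these letters. It is the direct sum of the contributions of the weights $k$. Indeed, multiplying a relation by $n^{k_0-1}$, for large $k_0\in\frac12+\Z$, gives a relation among quasimodular forms of the distinct weights $2k_0-k$. So $\eta$ extends linearly to $\cH$. Let $\cH_\vartheta\subset\cH$ come from the unary theta functions of weights $\frac12$ and $\frac32$. It is the subspace of $\Theta$ obtained from $\Phi$ of degree at most one. We fix a complement $\cH'$ of $\cH_\vartheta$ in $\cH$.

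Define $\wh I$ on $\bigoplus_r\cH^{\otimes r}$ by $\wh I(1):=1$ and $d\wh I(\alpha\otimes S):=\wh I(S)\eta_\alpha$. The primitive is normalized so that its expansion in $\C(\!(s)\!)[\log s+\frac{\gamma_0}2]$ has no constant term, where $\gamma_0$ is Euler's constant. All coefficients of this expansion lie in $\RR$, and in length $r$ only powers $s^a$ with $a\equiv r\pmod 2$ occur. The limit $I(S)$ exists because $\eta_\alpha=O(s^{-2})ds$.

\begin{lem}\label{lem:normal}\
\begin{enumerate}
\item Every false modular form of depth at most $d$ is an $\RR$-combination of functions $I(S)$ with $S$ of length at most $d$. If $S*S'$ has length at most three, then $I(S*S')-I(S)I(S')$ is such a combination with lengths at most one.
\item For $r\le3$ and $S\in\cH^{\otimes r}$, the coefficients of $\pi(I(S)-J(S))$ are $\Qb$-combinations of $1$ and real logarithms of positive algebraic numbers. For $r=1$ they vanish.
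\item For $r\in\{2,3\}$ and $S\in\cK_r\cap\cH_\vartheta^{\otimes r}$, we have $I(S)-J(S)\in\TT$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both claims follow by induction, comparing first derivatives in $s$ and then constant terms.

(2) We work with one Fourier term of each shadow. Write $b^+$ (resp.\ $b^-$) for any $\Qb$-combination of functions $s^ae^{-ns^2}$ that vanish at infinity and have $a$ even (resp.\ odd). Integration by parts reduces $b^+ds$ to forms $e^{-ns^2}ds$ modulo $db^-$, and $b^-ds$ to forms $e^{-ns^2}\frac{ds}s$ modulo $db^+$. Here $n>0$, because all forms that we meet are $O(s^{-2})ds$. In particular,
\begin{equation}\label{eq:eta}
\eta_\alpha=\eta^0_\alpha+du_\alpha,\qquad\eta^0_\alpha:=d\wh J(\alpha),
\end{equation}
where the Fourier terms of $\sqrt\pi\,u_\alpha$ are of type $b^-$. This settles $r=1$.

Put $\mathsf e_n:=\int_0^se^{-nt^2}dt$ and $\mathsf l_n:=\int_s^\infty e^{-nt^2}\frac{dt}t$. The constant term of $\mathsf l_n$ is $-\frac12\log n$. For $r=2$, it follows that $\pi(\wh I-\wh J)$ is a combination of terms $b^-\mathsf e_n$, $b^+$, and $\mathsf l_n$, plus a constant in $\Qb+\Qb\log n$. For $r=3$ we integrate by parts once more. Then $\pi^{3/2}(\wh I-\wh J)$ is a sum of terms vanishing at infinity, of such constants times $\mathsf e_m$, and of algebraic multiples of $\int_0^se^{-nt^2}\mathsf e_m(t)\frac{dt}t$. By parity there is no further constant. The claim follows from
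\[
\mathsf e_m(\infty)=\frac12\sqrt{\frac\pi m},\qquad\int_0^\infty e^{-nt^2}\mathsf e_m(t)\frac{dt}t=\frac12\sqrt{\frac\pi m}\operatorname{arsinh}\sqrt{\frac mn}.
\]

(3) For $\alpha=[e;\Phi]$ with $\Phi$ of degree at most one, the terms of \eqref{eq:eta} are
\[
\eta^0_\alpha=\frac2{\sqrt\pi}\sum_xx\,\Phi(x)e^{2\pi ix^2w}ds,\qquad u_\alpha=\frac1{\sqrt\pi\,s}\sum_x\Phi'(x)e^{2\pi ix^2w},
\]
where derivatives act on the polynomial factor. We evaluate products on tensors, so that $(u\eta^0)(\alpha\otimes\beta)=u_\alpha\eta^0_\beta$. Then
\[
(u\eta^0-\eta^0u)[\cF;\Phi]=\frac2{\pi s}\sum_v\big((y\partial_x-x\partial_y)\Phi\big)(v)\,e^{2\pi i|v|^2w}ds .
\]
The right-hand side makes sense for all $\Phi$ and does not depend on $\cF$, so it vanishes on $\cA_2$. Up to sign, $u\,du-du\,u$ is given by the same expression applied to the degree two part of $\Phi$. It also vanishes on $\cA_2$, which is graded by degree. Therefore $Y:=\sum_{a\ge0}u^a\wh J/a!$ satisfies $dY=\eta Y$ on the symbols in question. As in (1), $Y(S)-\wh I(S)$ is then an $\RR$-combination of $1$ and functions $\wh I(\alpha)$ with $\alpha\in\cH_\vartheta$. Now let $s\to+\infty$, so that $u\to0$.
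\end{proof}

\section{False Modular Forms from Linnik's Rotations}\label{sec:new}

We first record how angles are computed. For vectors $a,b$ in a three-dimensional space,
\begin{equation}\label{eq:angle}
e^{2i\angle_v(a,b)}=\frac{X+i|v|\det(v,a,b)}{X-i|v|\det(v,a,b)},\qquad X:=|v|^2\langle a,b\rangle-\langle a,v\rangle\langle b,v\rangle .
\end{equation}
If $v$ has coordinates $(x,y,z)$ in a positively oriented orthonormal frame and $y\ne0$, this gives
\begin{equation}\label{eq:angle13}
\angle_v(L_1,L_3)=\frac\pi2-\arctan\frac{xz}{y|v|}.
\end{equation}

In this section $V=\Q^3$, which we identify with the pure quaternions. For an odd prime $p$, the Hurwitz order modulo $p$ is $M_2(\mathbb F_p)$. For $p=\ell$ we choose the isomorphism that sends $v$ to $\left(\begin{smallmatrix}\iota z&x+\iota y\\-x+\iota y&-\iota z\end{smallmatrix}\right)$. If this matrix is nilpotent and non-zero, then $\epsilon_\ell(v)$ is the Legendre symbol of the non-zero values of the rank one quadratic form $u\mapsto\det(vu,u)$. Hence, for quaternions $a$ of norm prime to $\ell$,
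\begin{equation}\label{eq:eps}
\epsilon_\ell(ava^{-1})=\Big(\frac{\mathrm N(a)}\ell\Big)\epsilon_\ell(v).
\end{equation}
Note that $-1$, $2$, and $5$ are squares modulo $\ell$. In particular, $\epsilon_\ell$ is invariant under the $24$ rotations of the cube, which come from quaternions of norm $1$ and $2$. Let $X_N:=\{v\in\Z^3:|v|^2=N\}$.

\begin{lem}\label{lem:genus}
For every $N\geq1$, we have $\sum_{v\in X_N}\epsilon_\ell(v)=0$.
\end{lem}

\begin{proof}
Since $\Q(\sqrt{-N})\ne\Q(\sqrt\ell)$, there is a prime $p\nmid2N$ with $\big(\frac{-N}p\big)=1$ and $\big(\frac p\ell\big)=-1$. Each line in $\mathbb F_p^2$ is the kernel of exactly $24$ Hurwitz quaternions $a$ of norm $p$. The vector $ava^{-1}$ is integral if and only if this kernel is one of the two eigenlines of $v$. So each $v\in X_N$ lies in $48$ such pairs $(v,a)$. The involution $(v,a)\mapsto(ava^{-1},\bar a)$ of these pairs reverses $\epsilon_\ell$, by \eqref{eq:eps}.
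\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:new}]
(1) Let $\phi$ be $\epsilon_\ell$ times the indicator function of $(1,2,1)+5\Z^3$. By \eqref{eq:omega} and the shuffle relation for $\omega(n_1)\omega(n_2,n_3)$, we have
\[
\frac2\pi\arctan\frac{xz}{y\sqrt N}=\omega(n_2,n_1,n_3)+\omega(n_2,n_3,n_1).
\]
With the standard frame $e$, this gives
\[
F_\ell=J(S_\ell),\qquad S_\ell:=2[e_2,e_1,e_3;\phi]+2[e_2,e_3,e_1;\phi]\in\Theta_0^{\otimes3}.
\]
Now apply Proposition \ref{prop:inj} (2). The depth is not smaller than three, by parts (2) and (3) below and Theorem \ref{thm:two}.

(2) We may assume $N\equiv1\pmod5$. Then each $v\in X_N$ has eigenvalues $\pm2$ modulo $5$. The six quaternions $1\pm2\qi$, $1\pm2\qj$, $1\pm2\qk$ have rank one modulo $5$. Their kernels are the eigenlines of $\qi,\qj,\qk$, which are the six lines of $\mathbb F_5^2$, and the same holds for their images. So exactly one of them, say $a$, satisfies $av\equiv2a\pmod5$. Then $\mathsf Lv:=av\bar a/5$ lies in $X_N$. The kernel of $a$ is the $(-2)$-eigenline of $v$. Since $(\mathsf Lv)a=av\equiv2a$, the image of $a$ is the $2$-eigenline of $\mathsf Lv$. Thus $\mathsf Lv$ determines $a$, and $\mathsf L$ is a permutation of $X_N$. This is Linnik's map. It preserves $\epsilon_\ell$ and commutes with the rotations of the cube.

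Consider a cycle $v_0,v_1,\dots,v_k=v_0$ of $\mathsf L$ on which $\epsilon_\ell\ne0$, with $v_j=a_jv_{j-1}a_j^{-1}$. The product $b:=a_k\cdots a_1$ commutes with $v_0$. Through $v_0\mapsto i\sqrt N$ it becomes an integer of $K:=\Q(\sqrt{-N})$ of norm $5^k$. The image of $a_j$ differs from the kernel of $a_{j+1}$, so $b\not\equiv0\pmod5$. Moreover, $b$ kills the $(-2)$-eigenline of $v_0$. Therefore $(b)=\pp^k$, where $\pp:=(5,i\sqrt N+2)$ is the same for all cycles. Conjugation by $b$ is the rotation about $v_0$ through an angle $\theta$ with $e^{i\theta}=b/\bar b$. By Lemma \ref{lem:genus}, the product of the numbers $(b/\bar b)^{\epsilon_\ell(v_0)}$ over all cycles is a unit of $K$. Hence $\sum_{\text{cycles}}\epsilon_\ell(v_0)\theta\in\pi\Q$.

We compute $\theta$ in a second way. Let $A_j$ be the axis of $a_j$, with $A_{k+1}:=A_1$. No $v_j$ lies on a coordinate axis, since $\epsilon_\ell$ vanishes there. The rotation by $a_j$ takes the plane of $v_{j-1}$ and $A_j$ to the plane of $v_j$ and $A_j$. Following one plane around the cycle gives
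\[
\theta\equiv-\sum_{j=1}^k\angle_{v_j}(A_j,A_{j+1})\pmod\pi .
\]
There are $30$ vectors of norm $1$ modulo $5$. Six of them lie on the coordinate axes. For these, the incoming and outgoing axes agree and the angle is zero. The other $24$ form one orbit under the rotations of the cube, represented by $(1,2,1)$. For $v\equiv(1,2,1)$ we have
\[
v(1-2\qi)\equiv2(1-2\qi),\qquad(1-2\qk)v\equiv2(1-2\qk)\pmod5 ,
\]
so the incoming axis is $L_1$ and the outgoing axis is $L_3$. By \eqref{eq:angle13}, the number $t:=\sum_{v\in X_N}\phi(v)\arctan\frac{xz}{y\sqrt N}$ lies in $\pi\Q$. Thus $e^{2it}$ is a root of unity in $K$. As $5$ splits in $K$, we have $K\ne\Q(\sqrt{-3})$, and so $t\in\frac\pi4\Z$.

(3) We construct a linear form $\lambda_\ell$ on $\Theta^{\otimes3}$ that detects $S_\ell$. Let $\prod_p\chi_p$ be the idele class character of $\Q(\sqrt\ell)$. It is trivial at $\infty$, $2$, and $5$. For $p\ne5$ we define a functional $\mu_p$ on the locally constant functions of compact support on $\Q_p^3$. If $\chi_p=1$, let $\mu_p$ be evaluation at $0$. Otherwise $p$ is odd, and we identify the completed Hurwitz order with $M_2(\Z_p)$ and put
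\[
\mu_p(\varphi):=\int_{\mathrm{PGL}_2(\Q_p)}\varphi(a\nu a^{-1})\chi_p(\det a)\,da,\qquad\nu:=\begin{pmatrix}0&1\\\ell&0\end{pmatrix}.
\]
The integral converges because $\Q_p(\nu)$ is a field. Since $\Z_p[\nu]$ is its maximal order, $a\nu a^{-1}$ is integral exactly for $a\in\mathrm{GL}_2(\Z_p)\Q_p(\nu)^\times$. Also, $\chi_p\circ\det$ is trivial on $\Q_p(\nu)^\times$. For $p\ne\ell$ we can therefore normalize $\mu_p(1_{\Z_p^3})=1$. For $p=\ell$ we get $\mu_\ell(1_{\Z_\ell^3})=0$, while $\mu_\ell(\epsilon_\ell)\ne0$ by \eqref{eq:eps}.

Each $\mu_p$ transforms under conjugation by $a$ with the factor $\chi_p(\mathrm N(a))$. It is even, because $\mathrm{diag}(1,-1)$ conjugates $\nu$ to $-\nu$ and $\chi_p(-1)=1$. Every element of $\mathrm{SO}(V)$ is conjugation by a rational quaternion. So the product formula shows that $\bigotimes_{p\ne5}\mu_p$ is invariant under all substitutions from $\mathrm O(V)$.

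Let $\iota_5\in\Z_5$ satisfy $\iota_5^2=-1$ and $\iota_5\equiv2\pmod5$. For $v\in\Q_5^3$ with $\langle v,v\rangle=1$, let $\zeta_v(a,b)$ be the right-hand side of \eqref{eq:angle}, with $i|v|$ replaced by $\iota_5$. This is a non-zero rational function on the $5$-adic sphere, so its valuation is locally integrable for the invariant measure $dv$. It is equivariant under rotations, and
\begin{equation}\label{eq:cocycle}
\zeta_{-v}(a,b)=\zeta_v(a,b)^{-1},\qquad\zeta_v(a,b)\zeta_v(b,c)=\zeta_v(a,c).
\end{equation}
For periodic $\varphi=\prod_p\varphi_p$, define
\[
\lambda_\ell\big([(L_1,L_2,L_3);\varphi]\big):=\int\varphi_5(v)\ord_5\big(\zeta_v(L_1,L_3)\big)dv\ \prod_{p\ne5}\mu_p(\varphi_p).
\]
We let $\lambda_\ell$ vanish in positive polynomial degree and on the summands of \eqref{eq:coinv} other than $\Q^3$. It is well defined by \eqref{eq:coinv} and the invariance properties above. By \eqref{eq:cocycle} it kills $\cA_3$, since in $[m;\Phi]$ each first line and each last line occurs twice, with opposite orientations. It also kills the shuffle products $[e_1,e_2,e_3;\Phi]+[e_2,e_1,e_3;\Phi]+[e_2,e_3,e_1;\Phi]$. On the other hand,
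\[
\lambda_\ell(S_\ell)=-2\mu_\ell(\epsilon_\ell)\int_{v\equiv(1,2,1)}\ord_5\Big(\frac{xz+\iota_5y}{xz-\iota_5y}\Big)dv\ne0,
\]
because the numerator is divisible by $5$ and the denominator is a unit. For $\ell'\ne\ell$, the factor at $\ell$ gives $\lambda_\ell(S_{\ell'})=0$.

Let $\partial_\ell$ be the $\RR$-linear operator on $\RR\otimes\bigoplus_r\Theta^{\otimes r}$ that applies $\lambda_\ell$ to the first three letters and kills shorter symbols. It is a derivation for $*$, because $\lambda_\ell$ kills shuffle products. It vanishes on $\RR\otimes\cA$, because $\cA_r\subset\cA_3\otimes\cA_{r-3}$. Moreover, $\partial_\ell S_{\ell'}$ is a non-zero constant for $\ell'=\ell$ and zero otherwise. Differentiating a relation of minimal degree shows that the $S_\ell$ are algebraically independent over $\RR\otimes\cA$. Proposition \ref{prop:inj} transfers this to the $F_\ell$ and $\TT$.
\end{proof}

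\section{Angles in Depth Two}\label{sec:flat}

Since $\omega$ is homogeneous of degree zero, we may rescale $\tau$ freely. So whenever finitely many letters and series are in play, we assume that all exponents are integers. We also choose a number field $K$ containing the coefficients of the shadows, so that $\alpha(n)\in K\sqrt n$. For an odd prime $p$ unramified in $K$, let $\sigma_p$ be an automorphism of $\Qb$ that negates $\sqrt p$ and fixes $K$, $i$, and the square roots of all other primes.

\subsection{Letters that do not come from theta functions}
We use the following theorem of Vign\'eras \cite{Vi} (see also \cite{Br}). If a holomorphic form of half-integral weight on $\Gamma_0(4M)$ with character is supported on finitely many square classes, then it is a combination of unary theta functions.

\begin{lem}\label{lem:theta}
A letter $\alpha\in\cH$ lies in $\cH_\vartheta$ if it satisfies one of the following conditions.
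\begin{enumerate}
\item For almost all $p$, we have $\alpha(n)=0$ whenever $\ord_p(n)$ is odd.
\item For almost all $p$, the letter $\alpha$ is bounded for some absolute value $|\cdot|_p$ of $\Qb$ above $p$.
\end{enumerate}
In particular, no non-zero letter in $\cH$ has finite support.
\end{lem}

\begin{proof}
Restriction to the multiples of $p^j$ preserves weight and character, and so does the operator $U\alpha(n):=\alpha(p^2n)$. Condition (2) says that the sequence $U^j\alpha$, which lies in a finite-dimensional space, is bounded. So both conditions pass to the components of fixed weight $k$ and character $\chi$. Now (1) is Vign\'eras' theorem.

For (2), we may assume $k\ge\frac32$ by \cite{SS}. Let $p$ be prime to the level. Let $B$ be the space of forms of this weight, level, and character with $|a(n)|_p\ll|n|_p^{k-1}$. Let $B'\subset B$ be the subspace on which $a(n)=0$ for odd $\ord_p(n)$. Both are stable under $T(p^2)$, by Shimura's formula \cite{Sh}. If $B\ne B'$, take a form that represents an eigenvector in $B/B'$, with eigenvalue $\lambda$. For $\ord_p(n)=1$ the same formula gives
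\[
\sum_{j\ge0}a(np^{2j})X^j=\frac{a(n)}{1-\lambda X+\chi(p^2)p^{2k-2}X^2}.
\]
The series converges for $|X|_p<|p|_p^{2-2k}$, whereas the denominator has a root with $|X|_p\le|p|_p^{1-k}$. So all these series vanish, and the form lies in $B'$. This contradiction shows that $B=B'$, and (1) applies.
\end{proof}

\begin{lem}\label{lem:indep}
If $\beta_1,\dots,\beta_t\in\cH'$ are linearly independent, then $J(\beta_1),\dots,J(\beta_t)$ are algebraically independent over the ring of arithmetic series.
\end{lem}

\begin{proof}
Put $X:=(J(\beta_j))_j$. Expanding a relation in a $\Qb$-basis of $\C$ and enlarging $K$, we obtain $P(X)=0$ for a non-zero polynomial $P$ over $K[[q]]$. Choose such a relation with $t$ minimal, and then with $\deg P$ minimal. We have $\sigma_pX=X-2Y$, where $Y$ collects the terms with odd $\ord_p(n)$. By Lemma \ref{lem:theta}, there are infinitely many $p$ for which $Y=yq^n+O(q^{n+p})$ with a vector $y\ne0$ and $n\ge p$. Then
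\[
0=P(X-2Y)=-2q^n(\partial_yP)(X)+O(q^{n+p}).
\]
The series $(\partial_yP)(X)$ lie in a fixed finite-dimensional space, so $(\partial_yP)(X)=0$ for large $p$. Minimality of the degree gives $\partial_yP=0$. A linear change of variables now lowers $t$, which is a contradiction.
\end{proof}

\subsection{Flat symbols}
Let $\mathcal L$ be the $\Qb$-span of $1$ and all logarithms of non-zero algebraic numbers. Baker's theorem \cite{Ba} says that $\Q$-linearly independent logarithms are, together with $1$, linearly independent over $\Qb$. So there is a $\Qb$-linear map
\[
\ang:\pi^{-1}\mathcal L\to\Qb\otimes_\Z\Qb^\times,\qquad\frac1\pi\mapsto0,\qquad\frac{\log\zeta}{\pi i}\mapsto1\otimes\frac\zeta{|\zeta|}.
\]
It kills $\Qb$, and we apply it to series coefficientwise. By Lemma \ref{lem:normal} (2), we have $\ang I(S)=\ang J(S)$ in length at most three. In the notation of \eqref{eq:omega}, put
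\[
\zeta(n_1,n_2):=\frac{x+iy}{x-iy},\qquad\zeta(n_1,n_2,n_3):=\frac{y\sqrt N+ixz}{y\sqrt N-ixz}.
\]
Then
\begin{equation}\label{eq:angomega}
\ang\omega(n_1,n_2)=1\otimes\zeta(n_1,n_2),\qquad\ang\omega(n_1,n_2,n_3)=1\otimes\frac{\zeta(n_2,n_3)}{\zeta(n_1,n_2,n_3)}.
\end{equation}
Each number $\zeta$ has norm one in an imaginary quadratic field. The Galois group acts on the norm one groups of different fields by different characters, so their contributions can be separated.

For a valuation $\vv$ of $\Qb$ with $\vv(p)=1$, put $\partial_\vv:=(1\otimes\vv)\circ\ang$. We call a series $F$ with coefficients in $\pi^{-1}\mathcal L$ \emph{flat} if $\partial_\vv F=0$ for all $\vv$ above almost all $p$. This holds if the coefficients of $F$ span a finite-dimensional $\Qb$-space. A symbol $S$ is called flat if $J(S)$ is flat. In length two, symmetric tensors and elements of $\cA_2$ are flat. The next proposition shows that there are no further examples.

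\begin{prop}\label{prop:flat}
Every flat $c\in\cH^{\otimes2}$ is the sum of a symmetric tensor and an element of $\cA_2\cap\cH_\vartheta^{\otimes2}$.
\end{prop}

\begin{proof}
We may assume that $c$ is antisymmetric.

\emph{Step 1: $c\in\cH_\vartheta^{\otimes2}$.} Fix an odd prime $\ell$ and an absolute value $|\cdot|_\ell$ above it, and let $U\alpha(n):=\alpha(\ell^2n)$. Let $H$ be the smallest $U$-stable space that contains all letters $c(m,\cdot)$. It is finite-dimensional, and $c\in H\otimes H$. Let $\kappa$ be the $\ell$-adic spectral radius of $U$ on $H$. If $\kappa\le1$, then all letters in $H$ are bounded. So by Lemma \ref{lem:theta} it suffices to exclude $\kappa>1$.

If $\kappa>1$, then $\kappa^j\le\|U^j\|\ll\kappa^j$, because the absolute value is non-archimedean. The upper bound and the boundedness of denominators give
\begin{equation}\label{eq:upper}
|c(m,n)|_\ell\ll\kappa^{\frac12\ord_\ell(mn)}.
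\end{equation}
Finitely many evaluations define a norm on $H$. So the lower bound gives $m_0,n_0$ such that $|c(m_0,n_0\ell^{2j})|_\ell\gg\kappa^j$ for infinitely many $j$. For such $j$, put $A:=m_0+n_0\ell^{2j}$.

For fixed $u$, the equation $A=uy^\ell$ has only finitely many solutions $(j,y)$, by Thue's theorem. So for large $j$ there is a prime $p\nmid2\ell m_0n_0$, outside the exceptional set for $c$, with $\ell\nmid\ord_p(A)$. For $\vv$ above $p$, flatness gives
\[
\sum_{\substack{m+n=A\\ mn\in m_0n_0\Q^{\times2}}}c(m,n)\,\vv(\zeta(m,n))=0 .
\]
The valuations here are integers, and $\vv(\zeta(m_0,n_0\ell^{2j}))=\pm\ord_p(A)$. Hence the pair $(m_0,n_0\ell^{2j})$ and its transpose together contribute a term of size $\gg\kappa^j$. By \eqref{eq:upper}, some other pair has $\ord_\ell(mn)\ge2j-O(1)$. Since $\ord_\ell(A)$ is bounded, we may assume that $n=u\ell^{2j-C}$, with $C$ fixed and $u$ bounded. Then $m=m_0+u'\ell^{2j-C}$ with $u'$ bounded and non-zero, and $m$ lies in one of finitely many square classes. This produces infinitely many integral points on finitely many curves $dy^2=m_0+u''x^3$, contrary to Siegel's theorem.

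\emph{Step 2: $c\in\cA_2$.} Modulo $\cA_2$, we can write $c=\sum_W[\cF_W;\Phi_W]$ with pairwise non-isometric planes $W$. Planes of different discriminants contribute to different quadratic fields. Non-isometric planes of the same discriminant represent disjoint sets of positive numbers. So each summand is flat, and we may assume that $c=[\cF;\Phi]$. We identify $W$ with an imaginary quadratic field $E$, with a multiple of the norm form, so that $\cF$ consists of the real and imaginary axes. We may take $\Phi(\bar v)=-\Phi(v)$, and then
\[
\ang J(c)=\sum_{v\in E^\times}\Phi(v)\otimes\frac v{\bar v}\ q^{|v|^2}.
\]
Write $\Phi=\sum_{a,b}\phi_{ab}(v)v^a\bar v^b$, with $\phi_{ab}$ locally constant of compact support on the finite adeles of $E$. Let $E^1$ be the norm one group. For a finite idele $y$, consider the finite sums
\[
O_{ab}(y):=\sum_{u\in E^1}\phi_{ab}(uy)u^{a-b}.
\]

Fix $y$ and an open subgroup $\mathcal U\subset\wh{\mathcal O}_E^\times$ that leaves all $\phi_{ab}$ invariant. Consider $v\in E^\times$ such that, for some large split prime $\pp$, we have $\ord_\pp(v)=1$ and $v\in y\,\mathcal U$ away from $\pp$. The points in the support of $\Phi$ with the same norm as $v$ are of the form $uv$ or $\overline{uv}$, where $u\in E^1$ is a unit at $\pp$. So flatness at $\pp$ gives
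\[
\sum_{a,b}O_{ab}(y)v^a\bar v^b=0 .
\]
By Hecke's equidistribution theorem for prime ideals, every sector contains arbitrarily large such $v$. Therefore all $O_{ab}$ vanish.

By \eqref{eq:A2}, it remains to show that each $\phi_{ab}(v)v^a\bar v^b$ is zero in the $E^1$-coinvariants. Note that $O_{ab}$ depends only on the class in the coinvariants. We may assume that $\phi_{ab}$ transforms under $\wh{\mathcal O}_E^\times$ by a character $\mu$. We may also assume that $\mu(u)u^{a-b}=1$ for all $u\in\mathcal O_E^\times$, since the claim is clear otherwise. Let $\phi_\mu$ be the product of the functions $1_{\mathcal O_\pp}$ at the places where $\mu$ is unramified and $\mu1_{\mathcal O_\pp^\times}$ at the others. Then $\phi_{ab}(x)=\sum_ic_i\phi_\mu(y_i^{-1}x)$ for finitely many ideles $y_i$.

If the class is non-zero, we can arrange that the $y_i$ are distinct modulo $E^1\wh{\mathcal O}_E^\times$ and that all $c_i\ne0$. Take $y_i$ whose ideal has least norm. If $y_j^{-1}uy_i$ is integral, then it is a unit, so $j=i$ and $u\in\mathcal O_E^\times$. Hence $O_{ab}(y_i)=c_i|\mathcal O_E^\times|\ne0$, a contradiction.
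\end{proof}

\section{Arithmetic False Modular Forms up to Depth Three}\label{sec:class}

\subsection{Turning series}
We first show that turning series account for the difference between $\cK_3$ and $\cA_3$.

\begin{prop}\label{prop:turn}\
\begin{enumerate}
\item For $S\in\cK_3$, there is a turning series $T$ with $J(S)-T\in\TT$.
\item Every turning series is flat, and every balanced turning series is arithmetic.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may work on a single space $V$. Let $\Delta$ be the graph with two vertices, a ``first'' and a ``last'', for each line of $V$. Each flag $(L_1,L_2,L_3)$ gives an edge from the first vertex $L_1$ to the last vertex $L_3$. This is the Tits building of $V$. By the Solomon--Tits theorem \cite{AB}, it is connected, and its cycles are spanned by the hexagons attached to the bases of $V$. Thus cycles with coefficients in $\cS(V)$ have symbols in $\cA_3$.

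Represent $S$ by a $1$-chain $Z$ with coefficients in $\cS(V)$. By \eqref{eq:coinv} and \eqref{eq:A2}, the condition $S\in\cK_3$ says that $\partial Z$ vanishes in the $\mathrm O(V)$-coinvariants. So $\partial Z=\sum_i(\rho_i-1)(y_i\otimes\Phi_i)$ for some vertices $y_i$. After averaging over $\{\pm1\}\subset\mathrm O(V)$, we may assume that each $\rho_i$ is a rotation. We view its axis $L_i$ as a last vertex and choose a path $P_i$ from $L_i$ to $y_i$. Subtracting $\sum_i(\rho_i-1)(P_i\otimes\Phi_i)$ from $Z$ does not change $S$, and afterwards
\[
\partial Z=\sum_iL_i\otimes\Psi_i,\qquad\Psi_i=\rho_i\Phi_i-\Phi_i .
\]
The coefficients of a boundary sum to zero, so we have found a closed flow. Choose a line $L_0$ different from all $L_i$, and let $M_i$ be the line orthogonal to $L_0$ and $L_i$. Modulo $\cA_3$, we may replace $Z$ by the following chain, which has the same boundary:
\[
\sum_i\big((M_i,\cdot,L_i)-(M_i,\cdot,L_0)\big)\otimes\Psi_i .
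\]

Now insert \eqref{eq:omega} into $J(S)$. The first arctangent contributes an element of $\TT$, because $S\in\Theta\otimes\cA_2$. By \eqref{eq:angle13}, the second contributes
\[
2\sum_{v,i}\Psi_i(v)\left(\saw{\frac{\angle_v(L_0,M_i)}\pi}+\saw{\frac{\angle_v(M_i,L_i)}\pi}\right)q^{|v|^2}.
\]
We apply the identity $\saw a+\saw b-\saw{a+b}=-\frac12\sgn(\sin\pi a\,\sin\pi b\,\sin\pi(a+b))$. By \eqref{eq:angle}, its right-hand side is a constant times the product of the signs of three independent rational linear forms in $v$. The points on the lines $L_0$, $M_i$, $L_i$ contribute theta and false theta functions of rank one. So, modulo $\TT$, we obtain twice the turning series of the flow.

(2) Consider one closed flow, and note that $\ang T=\frac12\sum_N\hol_N(T)q^N$. For each $v\ne0$, choose a line $R_v$ not containing $v$, using the same line for all $v\in L_0$. We have $\sum_i\Psi_i=0$, and $\Psi_i$ vanishes on $L_i$. So we may replace $L_0$ by $R_v$ in $\hol_N(T)$, up to finitely many fixed angles coming from $v\in L_0$. Next,
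\[
\sum_v\Psi_i(v)\otimes\angle_v(R_v,L_i)=\sum_{v}\Phi_i(v)\otimes\angle_{\rho_iv}(R_{\rho_iv},\rho_iR_v),
\]
where both sums run over $v\notin L_i$ with $|v|^2=N$. The weighted arrows $v\to\rho_iv$ form a $1$-cycle on a finite graph, hence a combination of closed paths. Along a closed path, the angles on the right add up to the rotation angle $\theta$ of a word in the $\rho_i^{\pm1}$. Its eigenvalue $e^{i\theta}$ is a unit at every prime that does not divide a denominator of the $\rho_i^{\pm1}$. So $T$ is flat.

By \eqref{eq:angle}, the contribution of $V$ to $\hol_N(T)$ belongs to the field $\Q(\sqrt{-N\det V})$. If $T$ is balanced, it follows that all $\hol_N(T)$ lie in $K\otimes\mathcal U$ for a number field $K$ and a finitely generated group $\mathcal U$. Modulo $K$, the $N$-th coefficient of $T$ is the image of $\hol_N(T)$ under $a\otimes\zeta\mapsto\frac{a\log\zeta}{2\pi i}$. So $T$ is arithmetic.
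\end{proof}

\subsection{Reduction to depth two}
The next lemma relates the last angle in \eqref{eq:omega} to the angles of depth two.

\begin{lem}\label{lem:val}
Let $\vv$ lie above an odd prime $p$ that does not divide $N=n_1+n_2+n_3$. For $n\equiv N\pmod p$, define $\varepsilon_N(n)=\pm1$ by $\vv(\sqrt N-\varepsilon_N(n)\sqrt n)>0$, and put $\varepsilon_N(n):=0$ otherwise. Then
\[
\vv(\zeta(n_1,n_2,n_3))=\varepsilon_N(n_1)\,\vv(\zeta(n_2,n_3))-\varepsilon_N(n_3)\,\vv(\zeta(n_1,n_2)).
\]
\end{lem}

\begin{proof}
We have $(y\sqrt N+ixz)(y\sqrt N-ixz)=(n_1+n_2)(n_2+n_3)$. Suppose that $p\nmid n_2$. Then at most one factor on the left is a non-unit, so $\vv(\zeta(n_1,n_2,n_3))=\pm(\vv(n_1+n_2)+\vv(n_2+n_3))$. Likewise, $\vv(\zeta(n_2,n_3))=\pm\vv(n_2+n_3)$ and $\vv(\zeta(n_1,n_2))=\pm\vv(n_1+n_2)$. The signs are matched by reducing modulo $\vv$. Namely, $y\sqrt N+ixz$ reduces to $x(\varepsilon_N(n_1)y+iz)$ if $p\mid n_2+n_3$, and to $iz(x-i\varepsilon_N(n_3)y)$ if $p\mid n_1+n_2$.

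Now suppose that $p\mid n_2$. If $p\nmid n_1n_3$, then all three valuations vanish. Otherwise, by symmetry, we may assume $p\mid n_3$ and $p\nmid n_1$. Then $\zeta(n_1,n_2)$ is a unit. With $\varepsilon:=\varepsilon_N(n_1)$, we have
\[
y\sqrt N\pm ixz=x(\varepsilon y\pm iz)+y(\sqrt N-\varepsilon x).
\]
The first term has valuation at most $\vv(n_2+n_3)$, and the second has larger valuation. This gives the claim.
\end{proof}

\begin{prop}\label{prop:slices}
Let $g_j\in\RR$ be finitely many linearly independent series with coefficients in a number field. Let $S_j=\sum_{r\le3}S_j^{(r)}$ with $S_j^{(r)}\in\cH^{\otimes r}$, and assume that $\sum_jg_jJ(S_j)$ is flat. Then each $S_j$ is flat, and so are all the symbols $S_j^{(3)}(n,\cdot,\cdot)$ and $S_j^{(3)}(\cdot,\cdot,n)$.
\end{prop}

\begin{proof}
After multiplying by a power of the discriminant function, we may assume that $g_j\in K[[q]]$. Choose $C$ such that the $g_j$ are independent modulo $q^C$. Let $H\subset\cH$ be a finite-dimensional space containing all letters that occur. By Lemma \ref{lem:theta}, there is a $C_1$ such that every non-zero element of $H$ has at least three non-zero values in $[1,C_1]$.

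Let $p$ be large, let $\vv$ lie above $p$, and let $A$ be a multiple of $p$. Define $D_{j,A},D'_{j,A}\in H$ by
\begin{align*}
D_{j,A}(n)&:=\sum_{m+m'=A}S_j^{(3)}(n,m,m')\,\vv(\zeta(m,m')),\\
D'_{j,A}(n)&:=\sum_{m+m'=A}S_j^{(3)}(m,m',n)\,\vv(\zeta(m,m')).
\end{align*}
The number $\zeta(m,m')$ is a unit unless $p\mid m+m'$. So \eqref{eq:angomega} and Lemma \ref{lem:val} give $\partial_\vv J(S_j)=\sum_{p\mid A}q^AB_{j,A}$, where
\[
B_{j,A}=E_{j,A}+\sum_nD_{j,A}(n)q^n+\sum_{p\nmid n}\varepsilon_{A+n}(n)\big(D'_{j,A}-D_{j,A}\big)(n)\,q^n .
\]
The constant $E_{j,A}$ collects the contribution of $S_j^{(2)}$ and that of the $\zeta(n_1,n_2,n_3)$ with $N=A$. It suffices to show that all $D_{j,A}$, $D'_{j,A}$, and $E_{j,A}$ vanish. Otherwise, let $A$ be minimal such that one of them is non-zero for some $\vv$ above $p$. Then
\begin{equation}\label{eq:lead}
\sum_jg_jB_{j,A}\equiv0\pmod{q^p}.
\end{equation}

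By Siegel's theorem, a product of three distinct numbers $A+n$ with $n\le C_1$ lies in a given square class for only finitely many $A$. Since $A\ge p$ is large, all but at most two $n_0\in[1,C_1]$ therefore admit a prime $p_0>2(C+C_1)$, unramified in $K$, with $\ord_{p_0}(A+n_0)$ odd. Put $\sigma:=\sigma_{p_0}$ and $\chi(n):=\sigma(\sqrt n)/\sqrt n$. The map $\sigma\otimes\sigma$ fixes $\ang J(S_j^{(2)})$. It multiplies $S_j^{(3)}(\mathbf n)\otimes\zeta(n_2,n_3)$ by $\chi(n_1)$, and $S_j^{(3)}(\mathbf n)\otimes\zeta(\mathbf n)$ by $\chi(N)$.

Apply $\sigma$ to the congruence \eqref{eq:lead} for the valuation $\vv\circ\sigma$. The result is \eqref{eq:lead} for $\vv$, with the factors $\chi(n)$ and $\chi(A+n)$ inserted in the two sums defining $B_{j,A}$. The constants $E_{j,A}$ are unchanged, because $\chi(A)=1$. For $n\le C+C_1$ all inserted factors are $1$, except for $\chi(A+n_0)=-1$. Subtracting the two congruences gives
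\[
\sum_j\big(D'_{j,A}-D_{j,A}\big)(n_0)\,g_j\equiv0\pmod{q^C}.
\]
By the choice of $C$ and $C_1$, we conclude that $D'_{j,A}=D_{j,A}$.

Now \eqref{eq:lead} reads $\sum_jg_j(E_{j,A}+J(D_{j,A}))\equiv0\pmod{q^p}$. These series lie in a fixed finite-dimensional space, so the sum is zero for large $p$. Lemma \ref{lem:indep} and Proposition \ref{prop:inj} (3) then give $E_{j,A}=D_{j,A}=0$, which contradicts the choice of $A$.
\end{proof}

\subsection{Proof of the classification}
To handle complex constants we use the following theorem of Roy \cite{Ro} (see also \cite[Section 11.6]{Wa}). If a subspace $W\subset\C^d$ satisfies $W\cap\Qb^d=0$, then $W\cap\mathcal L^d$ has finite dimension over $\Qb$.

\begin{proof}[Proof of Theorems \ref{thm:two} and \ref{thm:three}]
The ``if'' part of Theorem \ref{thm:three} follows from Proposition \ref{prop:turn} (2). Conversely, let $f$ be arithmetic and of depth at most three. The algebra $\RR$ is spanned by series with coefficients in number fields. So Lemma \ref{lem:normal} (1) gives $f=\sum_ic_if_i$, where the $c_i\in\C$ are linearly independent over $\Qb$, and each $f_i$ has the form $\sum_jg_jI(S_j)$ with $g_j$ and $S_j$ of the kind considered in Proposition \ref{prop:slices}. Allowing $f_i=0$, we may assume that the $N$-th coefficient of $f$ is $\sum_ic_ia_i(N)$ with $a_i(N)\in\Qb$. If $f_i(N)$ denotes the $N$-th coefficient of $f_i$, then
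\[
\sum_ic_i\,\pi\big(f_i(N)-a_i(N)\big)=0,\qquad\pi\big(f_i(N)-a_i(N)\big)\in\mathcal L .
\]
By Roy's theorem, the coefficients of each $f_i$ span a finite-dimensional $\Qb$-space. In particular, $f_i$ is flat.

Let $\mathfrak P$ be the algebra generated by $\TT$ and the $J(\beta)$ with $\beta\in\cH'$. The coefficients of any element of $\mathfrak P$ span a finite-dimensional $\Qb$-space. By Proposition \ref{prop:flat} and Lemma \ref{lem:normal}, we have $I(c)\in\mathfrak P$ and $I(\alpha*c)\in\mathfrak P$ for every flat $c\in\cH^{\otimes2}$ and every $\alpha\in\cH$.

Fix $i$. Propositions \ref{prop:slices} and \ref{prop:flat} apply to both pairs of adjacent letters of $S_j^{(3)}$. We split $S_j^{(3)}$ according to the number of letters from $\cH'$. The part with none lies in $\cK_3$. The other parts are unchanged when a letter from $\cH'$ is exchanged with a neighbor. Hence the part with one such letter is a sum of products $\beta*c$ with $c\in\cA_2$, and the remaining parts are symmetric. By Lemma \ref{lem:normal} (3) and Proposition \ref{prop:turn}, there are turning series $T_j$ with
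\[
I\big(S_j^{(3)}\big)\in T_j+\mathfrak P .
\]
So $S_j^{(3)}$ is flat. Since $S_j$ is flat, so is $S_j^{(2)}$, and therefore $f_i\in\sum_jg_jT_j+\mathfrak P$. If $f$ has depth at most two, no $T_j$ occur.

It follows that only finitely many fields $\Q(\sqrt{-d})$, with $d$ squarefree, contribute to $\sum_jg_j\ang T_j$. The contribution of $\Q(\sqrt{-d})$ to $\ang T_j$ is supported on the $N\in d\det(V)\Q^{\times2}$, for finitely many spaces $V$. So it is a series in $q^{d'}$ with $d'\gg d$. For large $d$, we compare leading terms and use that the $g_j$ are linearly independent modulo a fixed power of $q$. This shows that each of these contributions vanishes. Thus every $T_j$ is balanced, and hence arithmetic.

Summing over $i$, we find that $f$ differs from an $\RR$-combination of balanced turning series by an arithmetic element of $\mathfrak P$. By Lemma \ref{lem:indep}, this element lies in $\TT$.
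\end{proof}

\end{document}
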